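\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bA}{\bar A}
\newcommand{\bB}{\bar B}
\newcommand{\bC}{\bar C}
\newcommand{\bH}{\bar H}
\newcommand{\bR}{\bar R}

\begin{document}

\title[Triangular decompositions and boxes]{Quasi-hereditary algebras, triangular decompositions and boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koenig, K\"ulshammer and Ovsienko proved that a quasi-hereditary algebra over
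an algebraically closed field has, up to Morita equivalence, an exact Borel
subalgebra. We prove the two-sided form of this PBW theorem: a suitable Morita
equivalent algebra is the tensor product $C\otimes_HB$ of two oppositely
directed subalgebras. Each factor underlies a directed box describing the left,
respectively right, modules with standard filtration. The result holds over any
field, over any commutative ring, and for fully stratified algebras. In
particular, every split quasi-hereditary algebra over a field is Morita
equivalent to a Reedy algebra. The proof lifts algebra actions along a heredity
ideal and uses no $A_\infty$-structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the representation theory of a semisimple complex Lie algebra rests on
its triangular decomposition. By the theorem of Poincar\'e, Birkhoff and Witt,
the enveloping algebra is the tensor product of the enveloping algebras of two
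opposite Borel subalgebras over that of a Cartan subalgebra. Verma modules are
induced from one factor and are projective over the nilpotent part of the other.
Quasi-hereditary algebras, such as Schur algebras and blocks of category
$\mathcal O$, have standard modules $\Delta(j)$ in place of Verma modules, but
their definition provides no subalgebras. Koenig \cite{Koe95,Koe95b} introduced
exact Borel subalgebras and triangular decompositions in this setting, and showed
by an example that they need not exist.

The main theorem of Koenig, K\"ulshammer and Ovsienko \cite{KKO14} recovers one
half of the Lie theoretic picture. Over an algebraically closed field, a
quasi-hereditary algebra is Morita equivalent to the right Burt-Butler algebra
of a directed box, whose representations form the category $\F(\Delta)$ of
modules with standard filtration. The algebra underlying the box is an exact
Borel subalgebra. The given algebra is also Morita equivalent to the left
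Burt-Butler algebra of a second box. These two Morita representatives are
constructed separately and differ in general.

The aim of this article is to obtain both halves inside one algebra, so that
they multiply to a triangular decomposition, and to remove the assumption on the
ground field. We work with fully stratified algebras (Definition
\ref{stratified}). Up to Morita equivalence, they include all quasi-hereditary
algebras over arbitrary fields and all split quasi-hereditary algebras over
commutative rings.

\begin{thm}\label{main}
Let $A$ be a fully stratified algebra over a commutative ring $\kk$, with
standard modules $\Delta(1),\dots,\Delta(n)$, and let
$H_j=\End_A(\Delta(j))^{\op}$. Then $A$ is Morita equivalent, by an equivalence
preserving standard modules, to an algebra $R$ with subalgebras $B$ and $C$ such
that $H=B\cap C\cong H_1\times\dots\times H_n$ and the following hold.
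\begin{enumerate}[\upshape(a)]
\item The algebras $B$ and $C$ are oppositely directed over $H$, and
multiplication is an isomorphism $C\otimes_HB\to R$.
\item The functor $R\otimes_B-$ is exact and sends $H_j$ to $\Delta(j)$. Every
module in $\F(\Delta)$ is induced from $B$. For $B$-modules $M,N$ with $M$
projective over $H$, the map
\[
\Ext^m_B(M,N)\to\Ext^m_R(R\otimes_BM,R\otimes_BN)
\]
is surjective for $m=1$ and bijective for $m\geq2$. The same holds for $C$ and
right modules.
\item The algebra $R$ is the right Burt-Butler algebra of a directed box over
$B$, and at the same time the left Burt-Butler algebra of a box over $C$ whose
opposite is directed. As an exact category, $\F(\Delta)$ is equivalent to the
category of those representations of the first box that are finitely generated
projective over $H$.
\end{enumerate}
For {\upshape(a)} it is enough that $A$ be left stratified.
\end{thm}

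The proof is an induction along the chain of ideals defining the
stratification. Let $J$ be the smallest of them. The projection $A\to A/J$ need
not split, but it does split after a change of Morita representative. So a
triangular decomposition of the quotient can be lifted, and this gives (a). For
(b) and (c) we enlarge the representative in two different ways, one suited to
$B$ and one to $C$. Directedness then allows us to make the two enlargements
agree.

Part (a) characterises quasi-hereditary algebras without reference to modules.

\begin{cor}\label{reedy}
A finite dimensional algebra over a field is quasi-hereditary if and only if it
is Morita equivalent to an algebra with a triangular decomposition
$C\otimes_HB$ in which $H$ is a product of division algebras. The split
quasi-hereditary algebras are, up to Morita equivalence, exactly the Reedy
algebras.
\end{cor}

The decomposition can also be made integral and symmetric.

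\begin{cor}\label{integral}
The decomposition in Theorem \ref{main} persists under every base change
$\kk\to\kk'$. If $A$ is split quasi-hereditary and has a $\kk$-linear
anti-involution fixing the idempotents of the stratification, then $R$ can be
chosen to have an anti-involution $\tau$ with $C=\tau(B)$. This applies to the
integral Schur algebras, and so gives their triangular decompositions, up to
Morita equivalence, in all characteristics at once.
\end{cor}

In the terminology of Brzezi\'nski, Koenig and K\"ulshammer \cite{BKK20}, an
exact Borel subalgebra with the $\Ext$-property in (b) is \emph{homological}.
The subalgebras of \cite{KKO14} are even \emph{regular}: the map on $\Ext^1$ is
bijective for simple $M$ and $N$. This cannot be added to Theorem \ref{main},
even over $\mathbb C$ (Example \ref{square}). If only one subalgebra is wanted,
our method gives regularity too, again beyond algebraically closed fields.

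\begin{thm}\label{regular}
Let $A$ be a quasi-hereditary algebra over a field $\kk$ such that the division
algebras $H_j$ are separable over $\kk$; this is automatic if $\kk$ is perfect.
Then $A$ is Morita equivalent, by an equivalence preserving standard modules, to
an algebra with a regular exact Borel subalgebra $B$ such that
$B/\rad B\cong H_1\times\dots\times H_n$.
\end{thm}

Separability cannot be dropped (Example \ref{inseparable}).

Let us compare these results with earlier work. The existence theorem of
\cite{KKO14} was extended to homological systems and standardly stratified
algebras by Bautista, P\'erez and Salmer\'on \cite{BPS23} and by Goto; see
\cite{CK25} for an account. These extensions work over algebraically closed
fields and produce a single subalgebra. Conde \cite{Con21} determined the Morita
representatives that have a regular exact Borel subalgebra, and K\"ulshammer and
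Miemietz \cite{KM21} proved its uniqueness. Reedy algebras were introduced and
shown to be quasi-hereditary by Dalezios and \v{S}\v{t}ov\'i\v{c}ek \cite{DS24}.
Conde, Dalezios and Koenig \cite{CDK24} identified them with the
quasi-hereditary algebras having a triangular decomposition, and gave a
recursive criterion for such a decomposition. Its existence was known for
particular classes, for instance for monomial algebras, by Rodriguez Rasmussen
\cite{RR25}. We are not aware of an earlier general existence theorem for
triangular decompositions, over any field.

Several of our tools are borrowed. Lemma \ref{layers} is a variant of results in
\cite{Koe95b,CDK24}, and triangular decompositions with a general middle factor
$H$ appear in \cite{BS24}. Lemma \ref{coinduce} adapts the classical device of
killing a cohomology class by coinduction. The adding and cancelling of summands
in Sections \ref{sec:two} and \ref{sec:proofs} parallels the regularisation of
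boxes, compare \cite[A.2]{KKO14}. Section \ref{sec:boxes} carries arguments of
Burt and Butler \cite{BB91} and of \cite{BKK20} over to our ground rings.

\medskip
The article is organised as follows. Section \ref{sec:def} contains the
definitions. Section \ref{sec:lift} shows how to lift actions, and with them
decompositions, from $A/J$ to $A$. In Section \ref{sec:two} we construct a lift
that suits both subalgebras. Section \ref{sec:boxes} deals with induced modules
and boxes. The results stated above are proved in Section \ref{sec:proofs}, and
the appendix contains the two examples.

\medskip
Throughout, $\kk$ is a commutative ring, acting centrally on all algebras and
bimodules. Modules are left modules unless stated otherwise. \emph{Finite
projective} means finitely generated and projective, and $\add X$ consists of
the direct summands of finite direct sums of copies of $X$.

\section{Stratified algebras and triangular decompositions}\label{sec:def}

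\subsection{Stratified algebras}
Let $A$ be an algebra with a decomposition $1=e_1+\dots+e_n$ into orthogonal
idempotents, not necessarily primitive. Put $J_j=A(e_j+\dots+e_n)A$ and
$J_{n+1}=0$, and
\[
\Delta(j)=(A/J_{j+1})e_j,\qquad \Delta'(j)=e_j(A/J_{j+1}),\qquad
H_j=e_j(A/J_{j+1})e_j .
\]
These are the left and right \emph{standard modules} and the algebra
$\End_A(\Delta(j))^{\op}$.

\begin{defn}\label{stratified}
The algebra $A$ is \emph{left stratified} if for all $j$
\begin{enumerate}[(S1)]
\item $\Delta(j)$ is finite projective over $\kk$,
\item $\Delta'(j)$ is a finite projective left $H_j$-module,
\item multiplication $\Delta(j)\otimes_{H_j}\Delta'(j)\to J_j/J_{j+1}$ is
bijective.
\end{enumerate}
It is \emph{fully stratified} if, in addition, each $\Delta(j)$ is a finite
projective right $H_j$-module. It is \emph{split quasi-hereditary} if it is
fully stratified with $H_j=\kk$ for all $j$.
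\end{defn}

If $A$ is left stratified, then $J_j/J_{j+1}\in\add\Delta(j)$, so $A$ is finite
projective over $\kk$. Being fully stratified is left-right symmetric. Each of
the three properties passes to $A/J_n$, with the same $\Delta(j)$, $\Delta'(j)$
and $H_j$ for $j<n$.

Over a field, (S1)--(S3) describe the standard stratifications of \cite{CPS96}.
The chain $(J_j)$ is then a heredity chain if the $H_j$ are division algebras,
and every basic quasi-hereditary algebra arises in this way \cite{DR89}. An
algebra that is split quasi-hereditary in the sense of \cite[Section 4]{Rou08}
is brought into the above form by taking the endomorphism algebra of the sum of
the projective modules $P(\lambda)$ occurring in that definition.

We write $\F(\Delta)$ for the category of modules having a finite filtration
with subquotients $\Delta(j)\otimes_{H_j}U$, where $U$ is finite projective over
$H_j$. For a quasi-hereditary algebra over a field this is the usual category.

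\subsection{Morita representatives}
A \emph{frame} for $A$ is a finite projective module
$X=X_1\oplus\dots\oplus X_n$ with $X_j/J_{j+1}X_j\cong\Delta(j)$ for all $j$.
The \emph{algebra of the frame} is $R=\End_A(X)^{\op}$. We denote the projection
onto $X_j$ again by $e_j$. Thus $X$ is an $A$-$R$-bimodule, $X_j=Xe_j$ and
$e_iRe_j=\Hom_A(X_i,X_j)$.

\begin{lem}\label{frames}
A frame $X$ is a progenerator, and $R/J_j(R)=\End_A(X/J_jX)^{\op}$. The
equivalence $\Hom_A(X,-)$ preserves standard modules, and $H_j(R)\cong H_j$. If
$A$ is left or fully stratified, then so is $R$.
\end{lem}

\begin{proof}
The trace of $\Delta(j)$ in $A/J_{j+1}$ is $J_j/J_{j+1}$. By descending
induction, the trace ideal of $X_j\oplus\dots\oplus X_n$ is therefore $J_j$.
Hence $X$ is a generator. Moreover $J_j(R)$, which consists of the maps
factoring through $\add(X_j\oplus\dots\oplus X_n)$, equals
$\Hom_A(X,J_jX)=X^*\otimes_AJ_j\otimes_AX$, where $X^*=\Hom_A(X,A)$. This gives
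the formula for $R/J_j(R)$, and then
\[
\Delta_R(j)\cong X^*\otimes_A\Delta(j),\qquad
\Delta'_R(j)\cong\Delta'(j)\otimes_AX,\qquad H_j(R)\cong H_j .
\]
As $H_j$-modules, the first two lie in $\add\Delta(j)$ and $\add\Delta'(j)$, so
the projectivity conditions pass to $R$. Condition (S3) does so by applying
$X^*\otimes_A-\otimes_AX$.
\end{proof}

\subsection{Triangular decompositions}
Let $R$ be an algebra with idempotents $e_1,\dots,e_n$ as above.

\begin{defn}
A \emph{factorisation} $(C,H,B)$ of $R$ consists of subalgebras
$H\subseteq B\subseteq R$ containing all $e_j$, and an $H$-subbimodule
$C\supseteq H$ of $R$, such that
\begin{enumerate}[(T1)]
\item $H=\bigoplus_je_jHe_j$, $B=H\oplus B_+$ and $C=H\oplus C_+$, where
$B_+=\bigoplus_{i>j}e_iBe_j$ and $C_+=\bigoplus_{i<j}e_iCe_j$;
\item multiplication $C\otimes_HB\to R$ is bijective.
\end{enumerate}
It is a \emph{triangular decomposition} if $C$ is a subalgebra as well.
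\end{defn}

Condition (T1) is what we mean by oppositely directed. It makes $B_+$ a
nilpotent ideal of $B$, and we view $H=B/B_+$ as a $B$-module.

\begin{lem}\label{layers}
Assume {\upshape(T1)}. Then {\upshape(T2)} holds if and only if $R$ satisfies
{\upshape(S3)} and the projections $Ce_j\to\Delta(j)$ and $e_jB\to\Delta'(j)$
are bijective for all $j$. In this case $e_jHe_j\cong H_j$ and
$R\otimes_BH_j\cong\Delta(j)$.
\end{lem}

\begin{proof}
Assume (T2) and put $I_j=\bigoplus_{i\geq j}Ce_i\otimes_He_iB\subseteq J_j$.
By (T1), both $Re_i$ and $e_iR$ lie in $I_i$. Hence
$RI_j\subseteq\sum_{i\geq j}Re_iB\subseteq I_j$, and so
$J_j\subseteq RI_j\subseteq I_j$. Therefore $J_j/J_{j+1}=Ce_j\otimes_He_jB$.
Multiplying by $e_j$ on the right, on the left and on both sides gives the three
bijections, and (S3) follows. Also $RB_+e_j=J_{j+1}e_j$, so
$R\otimes_BH_j=Re_j/RB_+e_j=\Delta(j)$.

Conversely, if the projections are bijective, then so is $e_jHe_j\to H_j$. By
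(S3), multiplication maps the filtration $(I_j)$ of $C\otimes_HB$ to the
filtration $(J_j)$ of $R$, bijectively on subquotients.
\end{proof}

In particular, if $R$ is fully stratified, then $C$ is finite projective as a
right $H$-module and $B$ is finite projective as a left $H$-module.

The $R$-$H$-bimodule $\Delta=\bigoplus_j\Delta(j)=R\otimes_BH$ contains $H$ as a
$B$-$H$-subbimodule. For an $H$-bimodule $V$, the space $\Hom_H(B,V)$ of left
linear maps is a $B$-$H$-bimodule, with $(b\phi)(b')=\phi(b'b)$. The following
condition will account for parts (b) and (c) of Theorem \ref{main}.

\begin{defn}
A factorisation is \emph{left cofree} if $\Delta/H\cong\Hom_H(B,V)$ as
$B$-$H$-bimodules for some $H$-bimodule $V$. A triangular decomposition is
\emph{cofree} if both $(C,H,B)$ and the decomposition
$(B^{\op},H^{\op},C^{\op})$ of $R^{\op}$ are left cofree.
\end{defn}

\section{Lifting actions along a stratifying ideal}\label{sec:lift}

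In this section $A$ is left stratified and $n\geq2$. We put
\[
e=e_n,\qquad E=eAe=H_n,\qquad J=AeA,\qquad \bA=A/J .
\]
Since $J\in\add Ae$, we have $JY\in\add Ae$ for every finite projective
$A$-module $Y$.

\subsection{Lifts}
Let $\Lambda$ be an algebra and let $P$ be an $\bA$-$\Lambda$-bimodule that is
finite projective over $\bA$. A \emph{$\Lambda$-lift} of $P$ is an
$A$-$\Lambda$-bimodule $Y$, finite projective over $A$, together with a
surjective bimodule map $\pi\colon Y\to P$ with kernel $JY$. Isomorphisms of
lifts are required to commute with the maps to $P$. A bimodule is
\emph{negligible} if it lies in $\add Ae$ as an $A$-module. A negligible
bimodule $N$ satisfies $JN=N$, so adding it to a lift of $P$ gives another lift
of $P$.

Let $\Gamma\subseteq\Lambda$ be a subalgebra and $(Y,\pi)$ a $\Gamma$-lift of
$P$. The right linear maps $\Hom_\Gamma(\Lambda,Y)$ form an
$A$-$\Lambda$-bimodule, with $(a\phi\mu)(\lambda)=a\phi(\mu\lambda)$. Define
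\[
Y^\Lambda=\{\phi\in\Hom_\Gamma(\Lambda,Y)\mid
\pi(\phi(\lambda))=\pi(\phi(1))\lambda\text{ for all }\lambda\in\Lambda\},
\qquad \rho(\phi)=\pi(\phi(1)).
\]
For $\phi\in Y^\Lambda$ we have
$\pi((\phi\mu)(\lambda))=\rho(\phi)\mu\lambda$. Hence $Y^\Lambda$ is a
subbimodule and $\rho\colon Y^\Lambda\to P$ is a bimodule map.

\begin{lem}\label{coinduce}
Suppose that $\Lambda=\Gamma\oplus\Lambda_+$ as $\Gamma$-bimodules, where
$\Lambda_+$ is a finite projective right $\Gamma$-module.
\begin{enumerate}[\upshape(i)]
\item The pair $(Y^\Lambda,\rho)$ is a $\Lambda$-lift of $P$.
\item There is an equality $eY^\Lambda=\Hom_\Gamma(\Lambda,eY)$ of
$E$-$\Lambda$-bimodules.
\item If $Y$ is the restriction of a $\Lambda$-lift, then
$Y^\Lambda\cong Y\oplus N$ as $\Gamma$-lifts, with $N$ negligible.
\end{enumerate}
\end{lem}

\begin{proof}
Evaluation at $1$ is an $A$-$\Gamma$-bimodule map $Y^\Lambda\to Y$ whose
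composite with $\pi$ is $\rho$. It is surjective: given $y\in Y$, the map
$\Lambda_+\to P$, $\lambda\mapsto\pi(y)\lambda$, lifts to $Y$ by projectivity,
and we extend the lift to $\Lambda$ by $1\mapsto y$. Its kernel is
$N=\Hom_\Gamma(\Lambda_+,JY)$. As an $A$-module, $N$ lies in $\add JY$, so it is
negligible. Since $Y$ is projective over $A$, we get $Y^\Lambda\cong Y\oplus N$
as $A$-modules, and $\ker\rho=JY\oplus N=JY^\Lambda$. This proves (i).

As $eP=0$, every $\phi$ with values in $eY$ belongs to $Y^\Lambda$, which gives
(ii). In the situation of (iii), the map $y\mapsto(\lambda\mapsto y\lambda)$ is
a bimodule section of the evaluation.
\end{proof}

\begin{prop}\label{lifts}
If $\Lambda$ is finite projective over $\kk$, then $P$ has a $\Lambda$-lift.
\end{prop}

\begin{proof}
Choose an $\bA$-module $P'$ with $P\oplus P'\cong\bA^m$. The algebra
$\Lambda\times\kk$ acts on $P\oplus P'$ componentwise. It is the direct sum of
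$\kk\cdot1$ and $\Lambda\times0$, and $A^m$ is a $\kk$-lift of $P\oplus P'$. By
Lemma \ref{coinduce}(i) there is a $(\Lambda\times\kk)$-lift of $P\oplus P'$.
Multiply it on the right by the central idempotent $(1,0)$.
\end{proof}

\subsection{Lifting a factorisation}\label{gluing}
Let $P$ be a frame for $\bA$, and suppose that its algebra $\bR$ has a
factorisation $(\bC,\bH,\bB)$. Let $Y$ be a $\bB$-lift of $P$. Put $X_j=Ye_j$
for $j<n$ and $X_n=Ae$. Since $J\subseteq J_{j+1}$ for $j<n$, the module
$X=Y\oplus Ae$ is a frame for $A$. Let $R$ be its algebra and $f=1-e\in R$.
Then
\[
fRf=\End_A(Y)^{\op},\qquad fRe=\Hom_A(Y,Ae),\qquad eRf=eY,\qquad eRe=E,
\]
and $R/ReR=\bR$ by Lemma \ref{frames}. The action of $\bB$ on $Y$ is an algebra
map $\iota\colon\bB\to fRf$ lifting the inclusion $\bB\subseteq\bR$.

\begin{lem}\label{glue}
Let $\gamma\colon\bC\to fRf$ be an $\bH$-bimodule map that lifts the inclusion
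$\bC\subseteq\bR$ and agrees with $\iota$ on $\bH$. Then
\[
C=\gamma(\bC)\oplus Re,\qquad H=\iota(\bH)\oplus E,\qquad
B=\iota(\bB)\oplus eR
\]
is a factorisation of $R$. It is a triangular decomposition if $\bC$ is a
subalgebra and $\gamma$ is multiplicative. Moreover,
\begin{equation}\label{quotient}
\Delta/H\cong\bar\Delta/\bH\ \oplus\ \Hom_A(Y,Ae)
\end{equation}
as $B$-$H$-bimodules, where $\bar\Delta$ is the sum of the standard
$\bR$-modules and $B$ acts on the right hand side through $B/eR=\bB$.
\end{lem}

\begin{proof}
Since $eR$ is a right ideal and $\iota(\bB)\cdot eR=0$, the space $B$ is a
subalgebra with ideal $eR$. The symmetric argument applies to $C$. Condition
(T1) is inherited from $\bR$, because $n$ is the largest index. Now
\[
C\otimes_HB\cong(\bC\otimes_{\bH}\bB)\oplus(Re\otimes_EeR).
\]
The second summand maps bijectively onto $ReR$, by (S3) for $R$. The first maps
bijectively onto $\bR$ modulo $ReR$. This proves (T2).

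For $j<n$, the module $\Delta(j)$ is the standard module of $\bR$, so $eR$
annihilates it. For $j=n$ we have $\Delta(n)/H_n=Re/eRe\cong fRe$, and $eR$
annihilates this quotient because $eR\cdot Re\subseteq eRe$. This gives
\eqref{quotient}.
\end{proof}

\section{Lifts adapted to both subalgebras}\label{sec:two}

We keep the notation of \ref{gluing} and assume now that $A$ is fully
stratified. Then $\bR$ is fully stratified, so $\bB$ is a finite projective left
$\bH$-module and $\bC$ is a finite projective right $\bH$-module.

A $\bB$-lift $Y$ is called \emph{cofree} if
$\Hom_A(Y,Ae)\cong\Hom_{\bH}(\bB,V)$ as $\bB$-$E$-bimodules, for some
$\bH$-$E$-bimodule $V$. If $\bC$ is a subalgebra, a $\bC$-lift $Y$ is called
\emph{cofree} if $eY\cong\Hom_{\bH}(\bC,V')$ as $E$-$\bC$-bimodules, for some
$E$-$\bH$-bimodule $V'$; here the maps are right linear.

By Proposition \ref{lifts}, we may fix an $\bR$-lift $Y_0$ of $P$.

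\begin{lem}\label{onesided}
There is a cofree $\bB$-lift $Y_B$ of $P$ with $Y_B\cong Y_0\oplus N_B$ as
$\bH$-lifts, where $N_B$ is negligible. If $\bC$ is a subalgebra, there is also
a cofree $\bC$-lift $Y_C$ of $P$ with $Y_C\cong Y_0\oplus N_C$ as $\bH$-lifts,
where $N_C$ is negligible.
\end{lem}

\begin{proof}
For $Y_C$, apply Lemma \ref{coinduce} to $\bH\subseteq\bC$ and $Y_0$.

For $Y_B$ we use the duality $(-)^*=\Hom_A(-,A)$ between finite projective left
and right modules. It exchanges $\add Ae$ and $\add eA$, and it satisfies
$Y^*e=\Hom_A(Y,Ae)$ and $Y^*/Y^*J=\Hom_{\bA}(Y/JY,\bA)$. So it exchanges lifts
of $P$ and lifts of $\Hom_{\bA}(P,\bA)$. Since $A^{\op}$ is left stratified,
the mirror image of Lemma \ref{coinduce} applies to $\bH\subseteq\bB$ and
$Y_0^*$. Let $Y_B$ be the dual of the resulting lift.
\end{proof}

The bimodules $N_B$ and $N_C$ are unrelated. The next proposition removes this
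discrepancy.

\begin{prop}\label{balance}
Suppose that $(\bC,\bH,\bB)$ is a triangular decomposition. Then $P$ has an
$\bH$-lift $Y$ which is the restriction both of a cofree $\bB$-lift and of a
cofree $\bC$-lift.

If $A$ is split quasi-hereditary and each $Pe_j$ is a direct sum of modules
$\bA e_i$, then $Y$ can be chosen such that each $Ye_j$ is a direct sum of
modules $Ae_i$.
\end{prop}

\begin{proof}
Let $S$ and $T$ be negligible $A$-$\bH$-bimodules. Then $\Hom_{\bH}(\bC,S)$ and
$T\otimes_{\bH}\bB$ are negligible, by the projectivity of $\bC$ and $\bB$ over
$\bH$. We have
\begin{align*}
e\Hom_{\bH}(\bC,S)&=\Hom_{\bH}(\bC,eS),\\
\Hom_A(T\otimes_{\bH}\bB,Ae)&\cong\Hom_{\bH}(\bB,\Hom_A(T,Ae)).
\end{align*}
So $Y_C\oplus\Hom_{\bH}(\bC,S)$ is a cofree $\bC$-lift and
$Y_B\oplus(T\otimes_{\bH}\bB)$ is a cofree $\bB$-lift. As $\bH$-lifts they are
\begin{equation}\label{two}
Y_0\oplus N_C\oplus S\oplus\Phi(S)\qquad\text{and}\qquad
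Y_0\oplus N_B\oplus T\oplus\Psi(T),
\end{equation}
where $\Phi(S)=\Hom_{\bH}(\bC_+,S)$ and $\Psi(T)=T\otimes_{\bH}\bB_+$. By (T1),
\[
\Phi(S)e_j=\bigoplus_{i>j}\Hom_{H_i}(e_j\bC e_i,Se_i),\qquad
\Psi(T)e_j=\bigoplus_{i>j}Te_i\otimes_{H_i}e_i\bB e_j .
\]
These negligible $A$-$H_j$-bimodules depend only on the components $Se_i$ and
$Te_i$ with $i>j$. We may therefore define $S$ and $T$ recursively, for
$j=n-1,\dots,1$, by
\[
Se_j=N_Be_j\oplus\Psi(T)e_j\oplus Z_j,\qquad
Te_j=N_Ce_j\oplus\Phi(S)e_j\oplus Z_j .
\]
Here $Z_j$ is any negligible $A$-$H_j$-bimodule, for instance $0$. Both lifts in
\eqref{two} are now isomorphic to $Y=\bigoplus_j(L_j\oplus Z_j)$, where
\[
L_j=\bigl(Y_0\oplus N_B\oplus N_C\oplus\Phi(S)\oplus\Psi(T)\bigr)e_j .
\]
This proves the first assertion.

In the split case $H_j=\kk$, so $Z_j$ can be any module in $\add Ae$. The module
$L_j$ is a lift of $Pe_j$, and it is already known when $Z_j$ is chosen. By
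assumption, $Pe_j$ also has a lift $L'_j$ which is a direct sum of modules
$Ae_i$. Schanuel's lemma gives $L_j\oplus JL'_j\cong L'_j\oplus JL_j$. Choose
$Q$ with $JL_j\oplus Q\cong(Ae)^r$ and put $Z_j=JL'_j\oplus Q$. Then
$Ye_j\cong L'_j\oplus(Ae)^r$.
\end{proof}

\section{Induced modules and boxes}\label{sec:boxes}

In this section $R$ is fully stratified and $(C,H,B)$ is a left cofree
factorisation, with $\Delta/H\cong\Hom_H(B,V)$. By (T2), $R$ is a finite
projective right $B$-module, so $R\otimes_B-$ is exact. As an $H$-bimodule,
$V=\Hom_H(H,V)$ is a direct summand of $\Delta/H\cong C_+$. Hence $V$ is a
finite projective right $H$-module, and $e_iVe_j=0$ unless $i<j$.

\subsection{Comparing extensions}

\begin{lem}\label{cokernel}
For $B$-modules $N$ there is a natural exact sequence of $B$-modules
\[
0\to N\to R\otimes_BN\to\Hom_H(B,V\otimes_HN)\to0,
\]
whose first map is $x\mapsto1\otimes x$.
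\end{lem}

\begin{proof}
As $H$-$B$-bimodules, $R=B\oplus(C_+\otimes_HB)$. So the first map is injective,
and its cokernel $Q(N)$ is naturally isomorphic to $(\Delta/H)\otimes_HN$ as an
$H$-module. Let $\theta\colon\Delta/H\to V$ be evaluation at $1$, and define
\[
t_N\colon Q(N)\to\Hom_H(B,V\otimes_HN),\qquad t_N(x)(b)=(\theta\otimes1)(bx).
\]
This is a natural map of $B$-modules. If $B_+N=0$, then
$Q(N)=(\Delta/H)\otimes_HN$ as $B$-modules, and $t_N$ is the canonical map
$\Hom_H(B,V)\otimes_HN\to\Hom_H(B,V\otimes_HN)$. It is bijective because $B$ is
a finite projective left $H$-module. The source and target of $t_N$ are exact in
$N$, and $B_+$ is nilpotent. Hence $t_N$ is bijective for all $N$.
\end{proof}

Let $\mathcal P$ be the category of $B$-modules that are finite projective over
$H$. It contains $B$ and is closed under extensions.

\begin{prop}\label{extensions}
Let $M$ and $N$ be $B$-modules with $M$ projective over $H$. Then
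$\Ext^m_B(M,N)\to\Ext^m_R(R\otimes_BM,R\otimes_BN)$ is surjective for $m=1$ and
bijective for $m\geq2$. The modules in $\F(\Delta)$ are, up to isomorphism,
exactly those induced from $\mathcal P$.
\end{prop}

\begin{proof}
Induction is exact and preserves projectives. Therefore the map in question is
identified with the map $\Ext^m_B(M,N)\to\Ext^m_B(M,R\otimes_BN)$ induced by
$N\to R\otimes_BN$. Since $B$ is a projective left $H$-module,
\[
\Ext^m_B(M,\Hom_H(B,V\otimes_HN))\cong\Ext^m_H(M,V\otimes_HN)=0
\quad\text{for }m\geq1 .
\]
The first assertion follows from the long exact sequence attached to Lemma
\ref{cokernel}.

A module $M\in\mathcal P$ is filtered by its submodules
$\bigoplus_{i\geq j}e_iM$. The subquotients $e_jM$ are annihilated by $B_+$ and
induce to $\Delta(j)\otimes_{H_j}e_jM$. So $R\otimes_BM\in\F(\Delta)$.
Conversely, each $\Delta(j)\otimes_{H_j}U$ is induced from $U\in\mathcal P$. By
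the surjectivity on $\Ext^1$, the modules induced from $\mathcal P$ are closed
under extensions.
\end{proof}

\subsection{The box}
A \emph{box} $\mathfrak B=(B,W)$ is a $B$-bimodule $W$ with a coassociative
comultiplication $\mu\colon W\to W\otimes_BW$ and a counit
$\varepsilon\colon W\to B$. Its representations are the $B$-modules. Morphisms
$M\to N$ are the elements of $\Hom_B(W\otimes_BM,N)$, and the composite of $g$
followed by $h$ is $h(1\otimes g)(\mu\otimes1)$. The \emph{right Burt-Butler
algebra} is $\End_{\mathfrak B}(B)^{\op}$. The \emph{left Burt-Butler algebra}
is the opposite of the right Burt-Butler algebra of the opposite box. A pair of
morphisms is \emph{exact} if it is isomorphic, in the category of
representations, to a short exact sequence of $B$-modules.

For $B$ as in (T1), we call $\mathfrak B$ \emph{directed} if $\varepsilon$ is
surjective and $\ker\varepsilon\cong B\otimes_HU\otimes_HB$, where $U$ is an
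$H$-bimodule, finite projective on the left, with $e_iUe_j=0$ unless $i>j$. If
$H=\kk^n$, or if $H$ is separable over a field $\kk$, this kernel is a
projective bimodule. In particular, for $H=\kk^n$ over an algebraically closed
field, we obtain the directed boxes of \cite{KKO14}.

\begin{prop}\label{box}
There is a directed box $\mathfrak B=(B,W)$ with right Burt-Butler algebra $R$.
Its representations lying in $\mathcal P$ form an exact category equivalent to
$\F(\Delta)$.
\end{prop}

\begin{proof}
Let $W=\Hom_{B^{\op}}(R,B)$ be the dual coring of $B\subseteq R$ \cite{Swe75}.
Explicitly, since $R$ is finite projective as a right $B$-module, we may
identify $W\otimes_BW$ with $\Hom_{B^{\op}}(R\otimes_BR,B)$ by
$(w\otimes w')(r\otimes r')=w(w'(r)r')$. Then $\mu(w)(r\otimes r')=w(rr')$ and
$\varepsilon(w)=w(1)$.

As $B$ is a direct summand of the right module $R$, the counit is surjective
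with kernel $\Hom_{B^{\op}}(R/B,B)$. Lemma \ref{cokernel} for $N=B$ gives, by
naturality, bimodule isomorphisms
\[
R/B\cong\Hom_H(B,V\otimes_HB)\cong\Hom_H(B,H)\otimes_HV\otimes_HB .
\]
Both $\Hom_H(B,H)$ and $V$ are finite projective right $H$-modules. Dualising,
we obtain $\ker\varepsilon\cong B\otimes_HU\otimes_HB$ with
$U=\Hom_{H^{\op}}(V,H)$. Since $e_iUe_j$ is dual to $e_jVe_i$, the box is
directed.

The isomorphism $R\otimes_BN\cong\Hom_B(W,N)$,
$r\otimes x\mapsto(w\mapsto w(r)x)$, yields
\[
\Hom_R(R\otimes_BM,R\otimes_BN)\cong\Hom_B(M,R\otimes_BN)
\cong\Hom_B(W\otimes_BM,N).
\]
This respects composition. Indeed, suppose that two composable $R$-linear maps
are given by $1\otimes x\mapsto\sum r\otimes y$ and
$1\otimes y\mapsto\sum r'\otimes z$. Then both ways of composing them send
$w\otimes x$ to $\sum w(rr')z$. So induction is a fully faithful functor on
representations of $\mathfrak B$, and
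$\End_{\mathfrak B}(B)^{\op}\cong\End_R(R)^{\op}=R$.

By Proposition \ref{extensions}, the essential image of $\mathcal P$ is
$\F(\Delta)$, and every short exact sequence in $\F(\Delta)$ is isomorphic to
one induced from $\mathcal P$. Conversely, induced sequences are exact. So the
exact pairs correspond to the short exact sequences.
\end{proof}

\section{Proofs of the main results and of the corollaries}\label{sec:proofs}

The first statement to prove is the existence of the decomposition itself.

\begin{thm}\label{existence}
A left stratified algebra $A$ has a frame $X$ whose algebra has a triangular
decomposition. If $A$ is fully stratified, the decomposition can be chosen
cofree. If $A$ is split quasi-hereditary, one can arrange in addition that each
$X_j$ is a direct sum of modules $Ae_i$.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=1$ take $X=A$ and $C=H=B=A$. Let $n\geq2$, and
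let $P$ and $(\bC,\bH,\bB)$ be a frame and a decomposition for $\bA$ as in the
statement.

Suppose that $A$ is left stratified. The algebra $\bR$ is finite projective over
$\kk$, so $P$ has an $\bR$-lift $Y$ by Proposition \ref{lifts}. Let $\iota$ and
$\gamma$ be the restrictions of the action of $\bR$ on $Y$, and apply Lemma
\ref{glue}.

If $A$ is fully stratified, take $Y$ from Proposition \ref{balance} instead. Let
$\iota$ and $\gamma$ be the actions of $\bB$ and $\bC$, which agree on $\bH$.
Lemma \ref{glue} again gives a triangular decomposition. By induction and by the
choice of $Y$, the two summands in \eqref{quotient} are of the form
$\Hom_{\bH}(\bB,\bar V)$ and $\Hom_{\bH}(\bB,V_n)$. Put $V=\bar V\oplus V_n$,
viewed as an $H$-bimodule with $eV=0$. Every $H$-linear map $B\to V$ vanishes on
$eB=eR$. Hence $\Delta/H\cong\Hom_{\bH}(\bB,V)=\Hom_H(B,V)$. The same argument
applies to $R^{\op}$, with $eRf=eY$ in place of $fRe$. So the decomposition is
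cofree. The last assertion follows from the second part of Proposition
\ref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R$ and $(C,H,B)$ from Theorem \ref{existence}. The assertions about the
Morita equivalence and about $H$, as well as (a), follow from Lemmas
\ref{frames} and \ref{layers}. Parts (b) and (c) follow from Lemma \ref{layers}
and Propositions \ref{extensions} and \ref{box}, applied to $R$ and to
$R^{\op}$.
\end{proof}

When $\kk$ is a field and the $H_j$ are division algebras, the $H_j$ are the
simple $B$-modules. They are also its standard modules, by Lemma \ref{layers}
for the factorisation $(H,H,B)$ of $B$. Thus $B$ is an exact Borel subalgebra of
$R$ in the sense of \cite{Koe95}, and $C^{\op}$ is one of $R^{\op}$.

\begin{proof}[Proof of Corollary \ref{reedy}]
For one direction apply Theorem \ref{main} to the basic algebra. Conversely, if
$H$ is a product of division algebras, then $(J_j)$ is a heredity chain by Lemma
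\ref{layers}. A triangular decomposition with $H=\kk^n$ is a Reedy decomposition
\cite[Definition 3.1]{CDK24}, with $A^+=C$, $A^-=B$ and $\deg e_j=n-j$. Every
Reedy decomposition takes this form once its idempotents are listed by
non-increasing degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
The modules $A/J_j$, $X$, $B$, $C$ and $H$ are finite projective over $\kk$, and
$\Hom_H(B,V)=\Hom_H(B,H)\otimes_HV$. Hence frames, (T1), (T2) and cofreeness are
preserved by $-\otimes_\kk\kk'$.

Let $A$ be split quasi-hereditary with an anti-involution $\sigma$ fixing each
$e_i$. Choose $X$ as in the last part of Theorem \ref{existence}, say
$X=\bigoplus_aAe_{i(a)}$, where each $X_j$ is a partial sum. Then $R$ consists
of the matrices $(r_{ab})$ with $r_{ab}\in e_{i(a)}Ae_{i(b)}$. The formula
$\tau(r)_{ab}=\sigma(r_{ba})$ defines an anti-involution of $R$. It fixes each
$e_j$, hence fixes $H=\bigoplus_j\kk e_j$ and exchanges $\Delta(j)$ and
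$\Delta'(j)$. Therefore $\tau(B)e_j\to\Delta(j)$ is bijective, and
$(\tau(B),H,B)$ is a triangular decomposition by Lemma \ref{layers}. Left
cofreeness involves only $H$ and $B$, and $\tau$ transports it to the other
side. So Section \ref{sec:boxes} applies on both sides, as before.

For an integral Schur algebra $S$, let $\xi$ be the sum of the weight
idempotents $\xi_\lambda$ with $\lambda$ dominant, listed in an order refining
dominance. Green's basis of codeterminants \cite{Gre93} shows that $S\xi S=S$
and that $\xi S\xi$ is split quasi-hereditary with these idempotents.
Transposition fixes each $\xi_\lambda$.
\end{proof}

It remains to treat regularity. Here we cancel negligible summands instead of
adding them.

\begin{proof}[Proof of Theorem \ref{regular}]
We may assume that $A$ is basic. We construct a frame whose algebra has a left
cofree factorisation with the following property:
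\begin{itemize}
\item[($*$)] every element of $\Delta/H$ annihilated by $B_+$ is the image of an
element of $\Delta$ annihilated by $B_+$.
\end{itemize}
This suffices. Indeed, ($*$) says that $\Hom_B(H,\Delta)\to\Hom_B(H,\Delta/H)$
is surjective. So $\Ext^1_B(H,H)\to\Ext^1_B(H,\Delta)=\Ext^1_R(\Delta,\Delta)$
is injective, and Proposition \ref{extensions} does the rest.

The case $n=1$ is trivial. Let $P$ and $(\bC,\bH,\bB)$ be given for $\bA$ by
induction, and let $Y$ be a cofree $\bB$-lift of $P$ (Lemma \ref{onesided}). By
separability, $\Gamma=\bH\otimes_\kk E^{\op}$ is semisimple. Hence
$\Lambda=\bB\otimes_\kk E^{\op}$ is the direct sum of $\Gamma$ and its radical
$\bB_+\otimes_\kk E^{\op}$. The finite dimensional injective $\Lambda$-modules
are therefore exactly the modules $\Hom_\Gamma(\Lambda,V)=\Hom_{\bH}(\bB,V)$
with $V$ finite dimensional.

In particular, $M=\Hom_A(Y,Ae)$ is an injective $\Lambda$-module. It contains
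the submodule $K=\Hom_A(P,Ae)$ of maps vanishing on $eY$. Write $M=I\oplus M'$,
where $I$ is an injective hull of $K$, and choose a basis $m_1,\dots,m_r$ of
$M'$ over the division algebra $E$. Since $M'\cap K=0$, the $m_a$ restrict to
linearly independent $E$-linear forms on $eY$. So there are $y_a\in eY$ with
$m_b(y_a)=\delta_{ab}e$, and $(m_1,\dots,m_r)\colon Y\to(Ae)^r$ is a split
surjection of $A$-modules. Its kernel $Y'$ is the common kernel of all elements
of $M'$, so it is stable under $\bB$. Thus $Y'$ is a $\bB$-lift of $P$, and
restriction identifies $\Hom_A(Y',Ae)$ with $M/M'\cong I$, compatibly with the
embeddings of $K$. Replacing $Y$ by $Y'$, we may assume that $Y$ is cofree and
that $K$ contains the socle of $M$.

The algebra $\bH\otimes_\kk\bH^{\op}$ is semisimple, so a bimodule map $\gamma$
as in Lemma \ref{glue} exists. The resulting factorisation is left cofree, as in
the proof of Theorem \ref{existence}. Property ($*$) holds for the first summand
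in \eqref{quotient} by induction. An element of the second summand $M=fRe$ that
is annihilated by $\bB_+$ lies in the socle of $M$, hence in $K$. As an element
of $\Delta(n)=Re$, it is then annihilated by $eRf=eY$, and so by
$B_+=\iota(\bB_+)\oplus eRf$. This proves ($*$).
\end{proof}

\appendix
\section{Examples}

\subsection{Regularity can exclude a triangular decomposition}\label{square}
Let $\kk$ be a field, and let $A$ be given by the arrows $a\colon3\to2$,
$b\colon2\to1$, $c\colon3\to4$, $d\colon4\to1$ and the relation $ba=dc$. This is
the opposite of Koenig's example, which is discussed in \cite[A.3]{KKO14}. The
standard modules are projective, except for $\Delta(3)$, which has basis $e_3,a$
and resolution $0\to\Delta(4)\to Ae_3\to\Delta(3)\to0$. The only non-zero
$\Ext^1$ between standard modules is $\Ext^1_A(\Delta(3),\Delta(4))=\kk$.

Let $B$ be a basic regular exact Borel subalgebra, with $B/\rad B=\kk^4$, of an
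algebra $R$ equivalent to $A$. Then the quiver of $B$ has the single arrow
$3\to4$. So the projective module $Re_j=R\otimes_BBe_j$ has the same standard
factors as $Ae_j$, and $R\cong A$. But $A$ has no triangular decomposition for
this order. By Lemma \ref{layers}, the subalgebra $C$ would contain the
one-dimensional spaces $e_2Ae_3$ and $e_1Ae_2$. Their product is non-zero,
whereas $e_1Ce_3\cong e_1\Delta(3)=0$.

Now take the frame with $X_2=Ae_2\oplus Ae_4$ and $X_j=Ae_j$ for $j\neq2$. Its
algebra $R$ has dimension $14$. The elements
\[
a'=\begin{pmatrix}a\\ c\end{pmatrix}\in e_2Re_3,\qquad
b'=\begin{pmatrix}b&-d\end{pmatrix}\in e_1Re_2
\]
satisfy $b'a'=0$, so they lift the relation of $A/J_4$. Let $u\in e_2Re_4$ and
$v\in e_4Re_2$ be given by the summand $Ae_4$ of $X_2$. Then
\[
C=\langle e_1,\dots,e_4,a',b',u,d\rangle,\qquad
B=\langle e_1,\dots,e_4,v,c\rangle
\]
form a triangular decomposition, with
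$14=1\cdot1+2\cdot1+2\cdot1+3\cdot3$. The arrow $v$ of $B$ is not regular, but
without it the second subalgebra would not exist.

\subsection{An inseparable example}\label{inseparable}
Let $\kk$ be a field of characteristic $p$, and let $t\in\kk$ not be a $p$-th
power. Put $q=x^p-t$, $\Lambda=\kk[x]/(q^2)$ and $K=\Lambda/(q)$. Let
$A=\End_\Lambda(\Lambda\oplus K)^{\op}$, with $e_1$ and $e_2$ the projections
onto $\Lambda$ and $K$. This algebra is quasi-hereditary with $H_1=H_2=K$. The
resolution $0\to Ae_2\to Ae_1\to\Delta(1)\to0$ shows that
$\Ext^1_A(\Delta(1),\Delta(2))$ has dimension at most $1$ over $K$.

Let $B$ be an exact Borel subalgebra, with $B/\rad B\cong K\times K$, of an
algebra $R$ equivalent to $A$. Let $s$ be the dimension of $e_2Be_1$ over
$e_2Be_2\cong K$. This is also the dimension of the $\Ext^1$ from the first
simple $B$-module to the second. The projective module $Re_1$ has one factor
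$\Delta(1)$ and $s$ factors $\Delta(2)$. So $s\geq1$, and $Re_1$ corresponds to
$Ae_1\oplus(Ae_2)^{s-1}$. If $B$ were regular, then $s=1$, and
$e_1Re_1\cong\Lambda$ would contain the $\kk$-subalgebra $e_1Be_1\cong K$. But
$t$ has no $p$-th root in $\Lambda$: such a root would have the form $x+qy$, and
$(x+qy)^p=x^p=t+q\neq t$.

Thus the conclusion of Theorem \ref{regular} fails for $A$, while Theorem
\ref{main} still applies.

\end{document}
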